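\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label=(\roman*)}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem*{fact}{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\St}{\mathfrak{S}}
\newcommand{\eso}{\mathsf{ESO}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\eq}{\mathrm{eq}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\newcommand{\ind}{\mathrel{\downarrow}}

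\title[Categoricity of Complete $\eso$-Theories]{On the Categoricity of Complete Existential Second-Order Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{existential second-order logic, categoricity, Morley's theorem, resplendency}
\subjclass[2020]{03C35, 03C45, 03C57, 03C85}

\begin{document}

\begin{abstract}
We study the cardinals in which a complete existential second-order theory in a finite signature can be categorical. Strengthening the transfer theorems of Hyttinen, Puljujärvi and Quadrellaro, we show that categoricity in one uncountable cardinal implies categoricity in $\aleph_0$, and that categoricity in $\aleph_1$ implies categoricity in all infinite cardinals. For effectively axiomatized theories we prove Morley's theorem and characterize uncountable categoricity in terms of the first-order reduct. Finally, we show in ZFC that Morley's theorem fails for complete theories in general: one such theory is categorical in every strong limit cardinal and in no successor cardinal, and another exactly in $\aleph_0$ and above the continuum.
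\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic question about a theory is whether its models are determined by their size. For countable first-order theories, Morley's theorem \cite{Morley} says that the answer is the same in all uncountable cardinals. Existential second-order logic ($\eso$) is a natural place to ask the question again, since it keeps the compactness and Löwenheim--Skolem theorems but can speak of bijections, bases and automorphisms. Its sentences have the same expressive power as those of independence logic, so the question also belongs to team semantics.

For arbitrary $\eso$-theories, Morley's theorem is known to fail. Silver observed that the class of infinite structures $(A,U)$ with $|A\setminus U|=|A|\leq 2^{|U|}$ is categorical exactly in the strong limit cardinals (see \cite{BaldwinCat}). However, only some of these structures have a bijection between $A$ and $U$. The example therefore says nothing about \emph{complete} theories, that is, those whose models all satisfy the same sentences of $\eso$.

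Categoricity for a complete $\eso$-theory $T$ was taken up by Hyttinen, Puljujärvi and Quadrellaro \cite{HPQ}. Let $T^*$ be the first-order reduct of $T$. They proved that if the signature is finite and $T^*$ is uncountably categorical, then $T$ is categorical in all infinite cardinals \cite[Theorem~7.7]{HPQ}. They also proved that if $T^*$ is $\omega$-stable, $\aleph_0$-categorical and 1-based, then $T$ is uncountably categorical \cite[Theorem~7.11]{HPQ}. Both theorems assume categoricity of $T^*$, which is much stronger than categoricity of $T$ (see Example~\ref{ex:dcf}). They leave open what follows from the categoricity of $T$ itself, and in particular whether Morley's theorem holds for $T$.

Two older lines of work are close to this problem. Building on Keisler \cite{KeislerUP}, Shelah showed that a countable complete first-order theory has a countable expansion forcing its uncountable models to be saturated exactly when it is $\omega$-stable without the finite cover property \cite[VI.5]{Shelah}; see also \cite[Fact~2.1]{BGS}. There the expansion is arbitrary, whereas a sentence of $\eso$ can only impose an effective one. Effective expansions are the subject of the work of Knight \cite{Knight}, Buechler \cite{Buechler} and Baldwin \cite{BaldwinRes} on resplendent models, which is also the origin of the idea of placing computability conditions on the types of an $\omega$-stable theory. But resplendency allows parameters, and the sentences of $T$ have none. Our positive results adapt methods from both lines, and our counterexamples exploit the two differences together.

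In this article we prove transfer theorems whose categoricity hypotheses concern $T$ itself, and we settle the question of Morley's theorem. The signature is always finite. Section~\ref{sec:prelim} collects the preliminaries. In Section~\ref{sec:down} we show that categoricity of $T$ in any one uncountable cardinal implies categoricity in $\aleph_0$ (Theorem~\ref{thm:down}). In Section~\ref{sec:up} we show that categoricity of $T$ in $\aleph_1$ implies categoricity in all infinite cardinals (Theorem~\ref{thm:aleph1}), which contains \cite[Theorem~7.7]{HPQ}. We then prove Morley's theorem, with an exact criterion for categoricity, whenever $T$ is effectively axiomatized (Corollary~\ref{cor:morley}). We also extend \cite[Theorem~7.11]{HPQ} to reducts that need be neither $\aleph_0$-categorical nor 1-based (Theorem~\ref{thm:up}).

Section~\ref{sec:fail} contains our main result, Theorem~\ref{thm:fail}. It gives complete $\eso$-theories $T_1$ and $T_2$ such that $T_1$ is categorical in all strong limit cardinals and in no successor cardinal, while $T_2$ is categorical in an uncountable $\lambda$ if and only if $\lambda>2^{\aleph_0}$. So Morley's theorem fails for complete $\eso$-theories, both upwards and downwards. This proof uses no stability theory and can be read directly after Section~\ref{sec:expansions}.

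\section{Preliminaries}\label{sec:prelim}

\subsection{Notational Conventions}

Throughout, $\tau$ is a finite signature and $T$ is a complete $\eso$-theory in $\tau$ with infinite models, closed under logical consequence. The set $T^*$ of first-order sentences in $T$ is a complete first-order theory, and $\M$ denotes its monster model. We call $T$ \emph{totally categorical} if it is categorical in every infinite cardinal.

The \emph{matrix} of a sentence $\exists\vec R\,\phi$, with $\phi$ first-order, is $\phi$, where $\vec R$ are read as new symbols. If $U$ is an $\eso$-theory, then $U^\sharp$ is the set of matrices of its sentences, with disjoint new symbols for different sentences. The models of $U$ are exactly the $\tau$-reducts of models of $U^\sharp$.

We identify formulas with their Gödel numbers and abbreviate ``computably enumerable'' by c.e. Tuples are finite, and types are first-order $\tau$-types unless another structure is specified. We write $\ind$ for forking independence, and refer to \cite{Pillay,Shelah} for stability theory.

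\subsection{Complete Theories and Expansions}\label{sec:expansions}

Every complete first-order theory has a unique $\eso$-completion \cite[Proposition~7.1]{HPQ}. We use the following description of it.

\begin{lemma}\label{lem:complete}
The theory $T$ contains every sentence of $\eso$ consistent with $T^*$. Every model of $T^*$ of cardinality at most $\lambda$ embeds elementarily into a model of $T$ of cardinality $\lambda$.
\end{lemma}
\begin{proof}
By Robinson's joint consistency theorem, $T^\sharp$ is consistent with any consistent extension of $T^*$ with which it shares only the symbols of $\tau$. For the first claim, apply this to a matrix and use the completeness of $T$. For the second, apply it to an elementary diagram and use the Löwenheim--Skolem theorem.
\end{proof}

\begin{fact}[Kleene, Craig--Vaught \cite{CV}]
A c.e.\ first-order theory in a finite signature, all of whose models are infinite, has the same models as some sentence of $\eso$.
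\end{fact}

\begin{lemma}\label{lem:expand}
Let $\Sigma$ be a first-order theory in a finite signature extending $\tau$. If $\Sigma$ is c.e.\ in $T^*$ and consistent with $T^*$, then every model of $T$ expands to a model of $\Sigma$.
\end{lemma}
\begin{proof}
Fix a machine that enumerates $\Sigma$ from the oracle $T^*$. Consider any finite run, with arbitrary oracle answers, that outputs a sentence $\psi$. Let $\chi$ be the conjunction of the $\tau$-sentences answered positively and the negations of those answered negatively. The sentences $\chi\to\psi$, together with axioms of infinity, form a c.e.\ theory $\Sigma'$ equivalent to $\Sigma$ modulo $T^*$. By the Fact, expandability to a model of $\Sigma'$ is expressed by a $\tau$-sentence of $\eso$. This sentence is in $T$ by Lemma~\ref{lem:complete}.
\end{proof}

\subsection{Stability and Effectivity}

By the \emph{type} of an infinite indiscernible sequence we mean the type over $\emptyset$ of its first $\omega$ terms.

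\begin{definition}\quad
\begin{enumerate}
\item $T^*$ has \emph{computable types} if the type over $\emptyset$ of every tuple in $\M$ is computable from $T^*$.
\item $T^*$ has \emph{computable indiscernibles} if the type of every infinite indiscernible sequence of tuples in $\M$ is computable from $T^*$.
\item A number $k$ is a \emph{bound} for $\phi(\vec x,\vec y)$ if every inconsistent set of instances $\phi(\vec x,\vec b)$, $\vec b\in\M$, has an inconsistent subset of size at most $k$. The theory $T^*$ is \emph{nfcp} (does not have the finite cover property) if every formula has a bound. It is \emph{effectively nfcp} if some $T^*$-computable function assigns a bound to each formula.
\item $T$ is \emph{effectively axiomatized} if it has a set of $\eso$-axioms that is c.e.\ in $T^*$.
\end{enumerate}
\end{definition}

Constant sequences show that (ii) implies (i). Condition (iv) holds, for instance, if $T$ is axiomatized by $T^*$ and one sentence of $\eso$. We close the section with a standard test for saturation.

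\begin{lemma}\label{lem:sat}
Let $T^*$ be $\omega$-stable and $\A\models T^*$ uncountable. Suppose that for each tuple $\vec a\in\A$ and each stationary non-algebraic $p\in S_1(\vec a)$, there is in $\A$ an $\vec a$-independent set of $|\A|$ realizations of $p$. Then $\A$ is saturated.
\end{lemma}
\begin{proof}
Let $\B\preceq\A$ with $|\B|<|\A|$, and let $q\in S_1(\B)$ be non-algebraic. Then $q$ is the non-forking extension of a stationary type $p$ over some $\vec a\in\B$. Let $H$ be the set given for $p$. By superstability there is $H_0\subseteq H$ with $|H_0|\leq|\B|$ and $\B\ind_{\vec aH_0}H$. Any $h\in H\setminus H_0$ satisfies $h\ind_{\vec a}\B$, and hence realizes $q$.
\end{proof}

\section{Downwards Categoricity Transfer}\label{sec:down}

In this section we first describe when $T$ is $\aleph_0$-categorical, and then show that categoricity in an uncountable cardinal implies this condition. The main tool is an Ehrenfeucht--Mostowski model whose template is built one sentence of $T$ at a time, using the following cone avoidance theorem.

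\begin{fact}[Jockusch--Soare \cite{JS}]
If $Z\subseteq\omega$ is not computable from $Y$, then every consistent $Y$-computable set of sentences in a computable signature has a completion that does not compute $Z$.
\end{fact}

\begin{lemma}\label{lem:avoid}
Suppose that $Z\subseteq\omega$ is not computable from $T^*$, and let $\lambda$ be infinite. Then $T$ has a model of cardinality $\lambda$ in which no indiscernible $\omega_1$-sequence of tuples has a type that computes $Z$. In particular, no tuple in this model has a type that computes $Z$.
\end{lemma}
\begin{proof}
Let $\phi_i$, $i<\omega$, list $T^\sharp$, and let $c_j$, $j<\omega$, be new constants. Put $\tau_0=\tau$ and $\Phi_0=T^*$. Given $\tau_i$ and a theory $\Phi_i$ not computing $Z$, obtain a computable signature $\tau_{i+1}$ by adding the symbols of $\phi_i$ and then Skolemizing. Consider the union of $\Phi_i\cup\{\phi_i\}$, the Skolem axioms, and the axioms saying that $(c_j)_{j<\omega}$ is a $\tau_{i+1}$-indiscernible sequence of distinct elements. This set is computable from $\Phi_i$, and it is consistent by the theorems of Robinson and Ramsey. Let $\Phi_{i+1}$ be a completion of it that does not compute $Z$.

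Let $\A$ be the $\tau$-reduct of the Ehrenfeucht--Mostowski model with template $\bigcup_i\Phi_i$ and spine $(c_\alpha)_{\alpha<\lambda}$. Then $\A\models T$. Take an indiscernible $\omega_1$-sequence in $\A$. It has an infinite subsequence of the form $(\vec t(c_{\vec u_j}))_{j<\omega}$, where $\vec t$ is a fixed tuple of $\tau_i$-terms for some $i\geq1$, and the $\vec u_j$ are increasing tuples from $\lambda$. By Ramsey's theorem we may assume that the order pattern of $\vec u_j\vec u_{j'}$ is the same for all $j<j'$. Then the order pattern of $\vec u_0\dots\vec u_j$ is a computable function of $j$. So the type of the sequence is computable from $\Phi_i$, and it does not compute $Z$.
\end{proof}

The next criterion is a version of well-known facts about countable recursively saturated models (cf.~\cite[Ch.~15]{Kaye}).

\begin{proposition}\label{prop:countable}
The following are equivalent.
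\begin{enumerate}
\item $T$ is $\aleph_0$-categorical.
\item $T^*$ has computable types.
\item Every model of $T$ is $\aleph_0$-saturated.
\end{enumerate}
\end{proposition}
\begin{proof}
A type not computable from $T^*$ is realized in some countable model of $T$ by Lemma~\ref{lem:complete}, and omitted in another by Lemma~\ref{lem:avoid}. So (i) implies (ii). Clearly (iii) implies (i).

Assume (ii). Let $q(x,\vec y)$ be a complete type, and let $\phi_n$ be the conjunction of its first $n$ formulas. With a new function symbol $F$, consider the sentences
\[
\forall\vec y\,\big(\exists x\,\phi_n(x,\vec y)\to\phi_n(F(\vec y),\vec y)\big),\qquad n<\omega.
\]
Finitely many of them can be satisfied in any model of $T^*$, by letting $F(\vec b)$ be a witness for the largest relevant $n$ that has one. By Lemma~\ref{lem:expand}, every $\A\models T$ has an expansion satisfying all of them. So $\A$ realizes $q(x,\vec a)$ for every $\vec a\in\A$ for which it is consistent. This gives (iii).
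\end{proof}

The following lemma is Morley's argument, applied to $T^\sharp$.

\begin{lemma}\label{lem:morley}
If $T$ is categorical in $\lambda>\aleph_0$, then $T^*$ is $\omega$-stable and the model of $T$ of cardinality $\lambda$ is $\aleph_1$-saturated.
\end{lemma}
\begin{proof}
An Ehrenfeucht--Mostowski model of a Skolemization of $T^\sharp$ with well-ordered spine $\lambda$ realizes only countably many types over each countable set. If $T^*$ were not $\omega$-stable, Lemma~\ref{lem:complete} would give a model of $T$ of cardinality $\lambda$ without this property. So $T^*$ is $\omega$-stable, and hence $\lambda$-stable. We can therefore build an elementary $\omega_1$-chain of models of $T^\sharp$ of cardinality $\lambda$, each realizing all $\tau$-types over its predecessor. The $\tau$-reduct of the union is $\aleph_1$-saturated.
\end{proof}

In the next proof, the treatment of the finite cover property is an effective form of the two-cardinal argument of Keisler and Shelah \cite{KeislerUP,Shelah}.

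\begin{theorem}\label{thm:down}
Suppose that $T$ is categorical in some uncountable cardinal. Then $T$ is $\aleph_0$-categorical. Moreover, $T^*$ is $\omega$-stable, is nfcp and has computable indiscernibles. If $T$ is effectively axiomatized, then $T^*$ is effectively nfcp.
\end{theorem}
\begin{proof}
Let $T$ be categorical in $\lambda>\aleph_0$. By Lemma~\ref{lem:morley}, $T^*$ is $\omega$-stable and the model of cardinality $\lambda$ contains an indiscernible $\omega_1$-sequence of every possible type. By Lemma~\ref{lem:avoid} and categoricity, each such type is computable from $T^*$. Hence $T$ is $\aleph_0$-categorical by Proposition~\ref{prop:countable}.

Let $U$ axiomatize $T$, and fix $\phi(\vec x,\vec y)$. Add to the signature of $U^\sharp$ a unary predicate $P$ and a $|\vec y|$-ary predicate $H$, then Skolem functions, and finally constants $c_j$, $j<\omega$. Let $S_k$ consist of $U^\sharp$, the Skolem axioms and the following statements.
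\begin{enumerate}
\item $H\subseteq P^{|\vec y|}$ and $|H|>k$.
\item The formulas $\phi(\vec x,\vec h)$, $\vec h\in H$, have no common solution, but they have one whenever a single $\vec h$ is left out.
\item The $c_j$ are distinct and indiscernible, and $P(t(c_{\vec u}))\to t(c_{\vec u})=t(c_{\vec v})$ for all Skolem terms $t$ and increasing tuples $\vec u,\vec v$.
\end{enumerate}
If $k$ is not a bound for $\phi$, then $S_k$ is consistent. Indeed, take a model of $U^\sharp$, let $H$ be the parameter set of a minimal inconsistent set of more than $k$ instances, and let $P$ be the finite set of its coordinates. Then Skolemize, and choose the $c_j$ indiscernible over $P$ in an elementary extension.

On the other hand, $\bigcup_kS_k$ is inconsistent. Otherwise, stretching the $c_j$ to length $\lambda$ and taking the Skolem hull gives a model of $T$ of cardinality $\lambda$ in which $H$ is countably infinite. By (ii), this model omits the finitely satisfiable set $\{\phi(\vec x,\vec h)\mid\vec h\in H\}$, contrary to Lemma~\ref{lem:morley}.

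By compactness some $S_k$ is inconsistent, and any such $k$ is a bound for $\phi$. If $U$ is c.e.\ in $T^*$, we can find such a $k$ from $\phi$ by a proof search with oracle $T^*$.
\end{proof}

\begin{remark}
The signature has to be finite. The first-order theory of infinitely many distinct constants is already complete in $\eso$, since each of its reducts to a finite signature is totally categorical. It is uncountably categorical but not $\aleph_0$-categorical.
\end{remark}

\section{Upwards Categoricity Transfer}\label{sec:up}

We now transfer categoricity from $\aleph_1$, from an arbitrary uncountable cardinal, and from $\aleph_0$. Only the first of these transfers holds without further assumptions.

\subsection{Transfer from $\aleph_1$}

We combine Theorem~\ref{thm:down} with the method that Keisler \cite{KeislerBook} used for pseudoelementary classes.

\begin{fact}[Keisler \cite{KeislerBook}]
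If a sentence of $L_{\omega_1\omega}$ has a model $\A$ with $\aleph_0\leq|H^\A|<|\A|$, where $H$ is a unary predicate, then it has a model of cardinality $\aleph_1$ in which $H$ is countably infinite.
\end{fact}

\begin{theorem}\label{thm:aleph1}
If $T$ is $\aleph_1$-categorical, then all models of $T$ are saturated, and so $T$ is totally categorical.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:down} and Proposition~\ref{prop:countable}, $T^*$ is $\omega$-stable and all models of $T$ are $\aleph_0$-saturated. Suppose that $\A\models T$ is uncountable and not saturated. By Lemma~\ref{lem:sat} there are $\vec a\in\A$, a stationary non-algebraic $p\in S_1(\vec a)$, and a maximal $\vec a$-independent set $H$ of realizations of $p$ in $\A$ with $|H|<|\A|$. By $\aleph_0$-saturation, $H$ is infinite.

As $p$ is stationary, a single complete type expresses that $n$ given elements are independent realizations of $p$. So a sentence of $L_{\omega_1\omega}$ about $\vec a$ and $H$ expresses that $H$ is a maximal independent set of realizations of $p$. Apply the Fact to its conjunction with $T^\sharp$. We obtain a model of $T$ of cardinality $\aleph_1$ that omits the non-forking extension of $p$ to the countable set $\vec aH$. This contradicts Lemma~\ref{lem:morley}.
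\end{proof}

\subsection{An Effective Morley Theorem}

To apply Lemma~\ref{lem:sat} we need large independent sets over a tuple of parameters. A sentence cannot name the tuple, so it has to deal with all tuples at once. This is where computable bounds are used.

Let $\phi_n(\vec x_0,\dots,\vec x_{r_n},\vec y)$, $n<\omega$, be formulas in which all the $\vec x_i$ have the same length. A set $H$ of tuples is \emph{$n$-homogeneous over $\vec a$} if $\phi_m(\vec h_0,\dots,\vec h_{r_m},\vec a)$ holds for all $m\leq n$ and all distinct $\vec h_0,\dots,\vec h_{r_m}\in H$. It is \emph{homogeneous over $\vec a$} if this holds for every $n$.

\begin{lemma}\label{lem:large}
Suppose that $T^*$ is effectively nfcp or $\aleph_0$-categorical, and that $(\phi_n)_{n<\omega}$ is computable from $T^*$. Let $\A\preceq\M$ be a model of $T$ and let $\vec a\in\A$. If $\M$ contains an infinite homogeneous set over $\vec a$, then $\A$ contains one of cardinality $|\A|$.
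\end{lemma}
\begin{proof}
Fix a countable $\B\models T^*$. We first find a $T^*$-computable sequence of formulas $\theta_n(\vec y)\in\tp(\vec a)$ such that $\B$ contains an infinite $n$-homogeneous set over each $\vec b\in\B$ satisfying $\theta_n$.

If $T^*$ is $\aleph_0$-categorical, then $\B$ is saturated, and every $\theta_n$ can be one fixed formula isolating $\tp(\vec a)$. Otherwise, let $r=\max(1,r_0,\dots,r_n)$. Let $\psi(\vec x;\vec z_1,\dots,\vec z_r,\vec y)$ say that $\vec x$ differs from each $\vec z_i$ and that $\{\vec x,\vec z_1,\dots,\vec z_r\}$ is $n$-homogeneous over $\vec y$. Compute a bound $k$ for $\psi$, and let $\theta_n$ say that there is an $n$-homogeneous set over $\vec y$ of size $kr+1$. Suppose that $H$ is a finite $n$-homogeneous set over $\vec b$ in $\B$ with $|H|>kr$. Any $k$ of the formulas $\psi(\vec x;\vec h_1,\dots,\vec h_r,\vec b)$, $\vec h_i\in H$, are satisfied by a member of $H$. So all of them have a common solution in $\B$, and $H$ can be enlarged. Repeating this gives an infinite set, as required.

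Take new function symbols $\vec F$. Let $\Sigma$ say that for each $\vec y$ the map $z\mapsto\vec F(\vec y,z)$ is injective and, for each $n$, that its range is $n$-homogeneous over $\vec y$ if $\theta_n(\vec y)$ holds. A finite part of $\Sigma$ is satisfied in an expansion of $\B$: for each $\vec b$, use the largest relevant $n$ with $\B\models\theta_n(\vec b)$, and any injection if there is none. By Lemma~\ref{lem:expand}, $\A$ expands to a model of $\Sigma$. The range of $\vec F(\vec a,\cdot)$ is the desired set.
\end{proof}

\begin{theorem}\label{thm:char}
If $T^*$ is effectively nfcp or $\aleph_0$-categorical, then the following are equivalent.
\begin{enumerate}
\item $T$ is categorical in some uncountable cardinal.
\item $T^*$ is $\omega$-stable and has computable indiscernibles.
\item Every model of $T$ is saturated.
\item $T$ is totally categorical.
\end{enumerate}
\end{theorem}
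\begin{proof}
In view of Theorem~\ref{thm:down}, only the implication from (ii) to (iii) needs proof. Countable models are saturated by Proposition~\ref{prop:countable}. Let $\A\models T$ be uncountable, let $\vec a\in\A$, and let $p\in S_1(\vec a)$ be stationary and non-algebraic, with Morley sequence $(b_i)_{i<\omega}$. The sequence $(\vec ab_i)_{i<\omega}$ is indiscernible. So $T^*$ computes a list $(\phi_n)_{n<\omega}$ of all formulas in the types $\tp(b_0,\dots,b_r,\vec a)$, $r<\omega$. By stability, $\{b_i\mid i<\omega\}$ is homogeneous over $\vec a$ for this list. Every homogeneous set over $\vec a$ is an independent set of realizations of $p$. Now apply Lemmas~\ref{lem:large} and~\ref{lem:sat}.
\end{proof}

Together with the last part of Theorem~\ref{thm:down}, this gives the following.

\begin{corollary}\label{cor:morley}
If $T$ is effectively axiomatized, then the following are equivalent.
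\begin{enumerate}
\item $T$ is categorical in some uncountable cardinal.
\item $T$ is totally categorical.
\item $T^*$ is $\omega$-stable, is effectively nfcp and has computable indiscernibles.
\end{enumerate}
\end{corollary}

\begin{example}\label{ex:dcf}
Let $T^*$ be the theory of differentially closed fields of characteristic $0$, which is categorical in no infinite cardinal. Fix a differential polynomial $g(x,\vec y)$ over $\mathbb Z$ and $n\geq1$. A computable scheme says that, whenever $g(x,\vec y)$ has order $n$ in $x$, the elements $F(\vec y,z)$, as $z$ varies, are zeros of $g$ whose derivatives of orders $0,\dots,n-1$ are algebraically independent over $\mathbb Q\langle\vec y\rangle$. A separate scheme says instead that the $F(\vec y,z)$ are differentially independent over $\mathbb Q\langle\vec y\rangle$. Each scheme holds in an expansion of the countable saturated model, and hence in an expansion of any model of $T$. Since a 1-type over a differential field is determined by its minimal polynomial, all models of $T$ are saturated. So $T$ is totally categorical.
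\end{example}

\subsection{Transfer from $\aleph_0$}

We use two standard facts about stable theories. First, if $T^*$ is 1-based and $(\vec b_i)_{i<\omega}$ is indiscernible, then $(\vec b_i)_{i\geq1}$ is independent over $\vec b_0$ (see \cite[Ch.~4]{Pillay} or \cite[Lemma~7.10]{HPQ}). Second, a stationary type of finite non-zero $U$-rank is non-orthogonal to a type of $U$-rank $1$ in $\M^\eq$ \cite[Lemma~2.5.1]{Pillay}. Computability of types in the finite rank case was studied earlier by Knight and Lachlan (see the references of \cite{Buechler}).

\begin{theorem}\label{thm:up}
Suppose that $T^*$ is $\omega$-stable, and that it is effectively nfcp or $\aleph_0$-categorical. Suppose also that $T^*$ is 1-based or that all its types have finite $U$-rank. If $T$ is $\aleph_0$-categorical, then $T$ is totally categorical.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:countable}, $T^*$ has computable types and all models of $T$ are $\aleph_0$-saturated.

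Suppose first that $T^*$ is 1-based, and let $(\vec b_i)_{i<\omega}$ be indiscernible. The tuples $\vec b_i$, $i\geq1$, are independent realizations of one strong type over $\vec b_0$. Hence $\tp(\vec b_2/\vec b_0\vec b_1)$ is stationary and $(\vec b_i)_{i\geq2}$ is a Morley sequence in it. So the type of any indiscernible sequence is determined by the type of its first three terms. It is therefore axiomatized by $T^*$, $\tp(\vec b_0\vec b_1\vec b_2)$ and the indiscernibility scheme. Being complete, it is computable from $T^*$, and Theorem~\ref{thm:char} applies.

Suppose now that all $U$-ranks are finite, and that some uncountable $\A\models T$ is not saturated. Choose $\B\preceq\A$ with $|\B|<|\A|$ and $p\in S_1(\B)$ omitted in $\A$, with $U(p)$ least possible. Let $p$ be the non-forking extension of a stationary type $p_0$ over $\vec a_0\in\B$. By the second fact and superstability, there are a tuple $\vec a\supseteq\vec a_0$, an element $b\models p_0$ with $b\ind_{\vec a_0}\vec a$, and an imaginary $e$ with $U(e/\vec a)=1$, such that $b$ and $e$ are dependent over $\vec a$. By $\aleph_0$-saturation we may assume that $\vec a\in\A$. After enlarging $\B$ and passing to the non-forking extension of $p$, we may assume that $\vec a\in\B$.

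Write $e=\vec c/E$ for a $\emptyset$-definable equivalence relation $E$. Apply Lemma~\ref{lem:large} to the formulas of $\tp(\vec c,\vec a)$ together with $\neg E(\vec x_0,\vec x_1)$. It shows that $\tp(e/\vec a)$ has $|\A|$ realizations in $\A^\eq$. Let $e'$ be one outside $\B^\eq$. As the rank is $1$, we have $e'\ind_{\vec a}\B$. Choose $b'$ with $\tp(b'e'/\vec a)=\tp(be/\vec a)$ and $b'\ind_{\vec ae'}\B$. Then $b'e'\ind_{\vec a}\B$, so $b'\models p$, and $b'$ and $e'$ are dependent over $\B$. Take $\B\preceq\B'\preceq\A$ with $|\B'|<|\A|$ and $e'\in(\B')^\eq$. Then $\tp(b'/\B')$ is omitted in $\A$ and has smaller rank than $p$, a contradiction.
\end{proof}

\begin{remark}
The case where $T^*$ is $\aleph_0$-categorical and 1-based is \cite[Theorem~7.11]{HPQ}. That theorem does not assume a finite signature, but an $\aleph_0$-categorical $\omega$-stable theory is interdefinable with one in a finite signature \cite{HrushovskiTC}.
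\end{remark}

\section{The Failure of Morley's Theorem}\label{sec:fail}

In this section we construct the two counterexamples. The difficulty is that a non-saturated model of $T$ has to satisfy \emph{every} sentence of $\eso$ consistent with $T^*$. We deal with the sentences one at a time. For each sentence we interpret a model of it in a suitable model of arithmetic. The models of arithmetic depend on the sentence, but the interpreted structures will all be isomorphic.

\subsection{Models of Arithmetic}

We write $\PA^*$ for Peano arithmetic in a countable extension of its signature, with induction for all formulas. Models of $\PA^*$ have definable Skolem functions. For a nonstandard element $c$ of a model $\N$ of arithmetic, let
\[
I(c)=\{d\in\N\mid d^m<c\text{ for all }m<\omega\}.
\]
This is an initial segment that contains $\omega$ and is closed under multiplication. We write $\#X$ for the size of a bounded definable set as computed in $\N$, and $|X|$ for its true cardinality.

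For $\mu=\kappa=\aleph_0$, the next lemma is essentially due to Paris and Mills \cite{PM}. Indexing generators by the branches of a tree is an idea from Shelah's two-cardinal theorem \cite{ShelahTC}, and the thin sets in the proof are those of non-maximal coarse dimension in the sense of \cite{HrushovskiPF}.

\begin{lemma}\label{lem:twocard}
Let $\N_0\models\PA^*$, let $c\in\N_0$ be nonstandard, and let $\mu,\kappa,\lambda$ be infinite cardinals with $2^{<\mu}\leq\kappa\leq\lambda\leq2^\mu$. Then there is $(\N,c)\equiv(\N_0,c)$ in which $|\N|=|[0,c)|=\lambda$ and $|I(c)|=\kappa$.
\end{lemma}
\begin{proof}
Name $c$ by a constant and work in a sufficiently saturated elementary extension of $\N_0$. There $I=I(c)$ is infinite and type-definable over $\emptyset$. Call a definable $X\subseteq[0,c)^r$ \emph{thin} if $\#X\leq c^{r-1/m}$ for some standard $m\geq1$, that is, if $(\#X)^m\leq c^{rm-1}$. The thin subsets of $[0,c)^r$ form a proper ideal. A tuple from $[0,c)$ is \emph{generic} if it lies in no thin $\emptyset$-definable set. Subtuples of generic tuples are generic, and the entries of a generic tuple are distinct. A family is generic if all its finite subfamilies are.

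\begin{claim}
If $\vec zx$ is generic and $B\subseteq I$ is small, then there is $x'$ with the same type as $x$ over $B\vec z$ such that $\vec zxx'$ is generic.
\end{claim}

Suppose not, and let $r$ be the length of $\vec zx$. By compactness there are a formula $\psi(\vec z,w,\vec b)$ true of $x$, with $\vec b\in I^l$ and $l\geq1$, and a $\emptyset$-definable $Y\subseteq[0,c)^{r+1}$ with $\#Y\leq c^{r+1-1/m}$, such that $\psi(\vec z,w,\vec b)$ implies $\vec zxw\in Y$. Thus $\vec zx$ belongs to
\[
X_{\vec b}=\big\{\vec uv\in[0,c)^r\ \big|\ \psi(\vec u,v,\vec b)\land\forall w\,(\psi(\vec u,w,\vec b)\to\vec uvw\in Y)\big\}.
\]
If $\vec uv$ and $\vec uw$ are in $X_{\vec b}$, then $\vec uvw\in Y$. By the Cauchy--Schwarz inequality, $(\#X_{\vec b})^2\leq c^{r-1}\cdot\#Y$, so $\#X_{\vec b}\leq c^{r-1/(2m)}$. Let $X$ be the union of all $X_{\vec d}$ such that $\#X_{\vec d}\leq c^{r-1/(2m)}$ and $(d_i+1)^{4ml}\leq c$ for each $i<l$. There are at most $c^{1/(4m)}$ such tuples $\vec d$, so $X$ is thin. It is $\emptyset$-definable, and it contains $X_{\vec b}$ because $\vec b\in I^l$. This contradicts the genericity of $\vec zx$ and proves the claim.

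Fix $B\subseteq I$ of cardinality $\kappa$. By recursion on $\alpha\leq\mu$ we choose generic families $(x_\eta)_{\eta\in2^\alpha}$, and we put $B_\alpha=I\cap\dcl(B\cup\{x_\eta\mid\eta\in2^\alpha\})$. We require:
\begin{itemize}
\item[$(*)$] if $\beta<\alpha$ and $\eta_1,\dots,\eta_r\in2^\alpha$ have distinct restrictions to $\beta$, then $(x_{\eta_i})_i$ and $(x_{\eta_i\upharpoonright\beta})_i$ have the same type over $B_\beta$.
\end{itemize}
Start with any generic element. At later stages it suffices, by compactness, to meet finitely many of the requirements.

If $\alpha$ is a limit, choose $\gamma<\alpha$ above the finitely many $\beta$ involved, such that the finitely many $\eta$ involved have distinct restrictions to $\gamma$. Then the elements $x_{\eta\upharpoonright\gamma}$ meet the requirements.

If $\alpha=\beta+1$, let $\nu_1,\dots,\nu_r\in2^\beta$ be the restrictions involved, and put $x_{\nu_i0}=x_{\nu_i}$. Using the claim, choose $x_{\nu_11},\dots,x_{\nu_r1}$ in turn, keeping the whole tuple generic, so that $x_{\nu_i1}$ has the same type as $x_{\nu_i0}$ over $B_\beta$ and all the other entries chosen so far. By induction on $i$, any selection of one element from each pair has the type of $(x_{\nu_1},\dots,x_{\nu_r})$ over $B_\beta$. This is $(*)$ for $\beta$. For $\gamma<\beta$, condition $(*)$ at stage $\beta$ implies $B_\gamma\subseteq B_\beta$, so $(*)$ for $\gamma$ follows as well.

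Finally, take $\Lambda\subseteq2^\mu$ of cardinality $\lambda$ and let $\N=\dcl(B\cup\{x_\eta\mid\eta\in\Lambda\})$. This is an elementary submodel of cardinality $\lambda$ with $\lambda$ elements below $c$. Suppose that $d=t(\vec b,x_{\eta_1},\dots,x_{\eta_r})\in I$, where $t$ is a definable function, $\vec b\in B$ and the $\eta_i$ are distinct. Choose $\beta<\mu$ such that the $\eta_i{\upharpoonright}\beta$ are distinct, and let $d'=t(\vec b,x_{\eta_1\upharpoonright\beta},\dots,x_{\eta_r\upharpoonright\beta})$. By $(*)$, the elements $d$ and $d'$ have the same type over $B_\beta$. Hence $d'\in I$, so $d'\in B_\beta$, and so $d=d'$. Therefore $B\subseteq I\cap\N\subseteq\bigcup_{\beta<\mu}B_\beta$, and $|I\cap\N|=\kappa$.
\end{proof}

The second ingredient comes from computability theory. Following Trakhtenbrot, a set $A\subseteq\omega$ is \emph{autoreducible} if a single machine decides, for every $n$, whether $n\in A$ from the oracle $A\setminus\{n\}$.

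\begin{fact}[Ladner \cite{Ladner}]
There is a c.e.\ set that is not autoreducible.
\end{fact}

Fix such a set $A$, with $0\notin A$, and a bounded formula $\delta$ with $A=\{n\mid\mathbb N\models\exists s\,\delta(n,s)\}$. Let $\varepsilon(n,k)$ say that $n>0$ and $k=2^{\langle n,s\rangle}$ for the least $s$ with $\delta(n,s)$, where $\langle\cdot,\cdot\rangle$ is Cantor's pairing function. We read $\varepsilon(n,k)$ as ``$n$ enters $A$ at time $k$''. Provably in $\PA$, the formula $\varepsilon$ defines a partial injection whose values are powers of $2$, and $\varepsilon(n,k)$ implies $0<n<k$. On standard pairs, $\varepsilon$ has the same truth value in all models of $\PA$. Let $\rho(n)$ be the formula $\neg\exists k\,\varepsilon(n,k)$.

\begin{definition}
Let $\N\models\PA$. An element $k\in\N$ is \emph{critical} if it is nonstandard and $\N\models\varepsilon(n,k)$ for some standard $n$. We write $c_k=2^{2^k}$, and call $\N$ \emph{good} if $|[0,c_k)|=|\N|$ for every critical $k$.
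\end{definition}

Note that the number $n$ belonging to a critical element is never in $A$.

\begin{lemma}\label{lem:onecritical}
Let $S\supseteq\PA$ be a c.e.\ theory that holds in an expansion of $\mathbb N$. Then $S$ has a model $\N_0$ such that, for some standard $n$, every $\N\equiv\N_0$ has exactly one critical element $k$, and it satisfies $\varepsilon(n,k)$.
\end{lemma}
\begin{proof}
Let $S_n=S\cup\{\rho(n')\mid n'\notin A,\ n'\neq n\}$. Each $S_n$ holds in the given expansion of $\mathbb N$, so $S_n\vdash\rho(n)$ implies $n\notin A$. If the converse held for all $n$, then $A$ would be autoreducible: given $n$ and the oracle $A\setminus\{n\}$, enumerate $A$ and the consequences of $S_n$ until either $n$ or $\rho(n)$ appears. So there are $n\notin A$ and a model $\N_0$ of $S_n\cup\{\neg\rho(n)\}$. In any $\N\equiv\N_0$, the number $n$ enters at a nonstandard time, the members of $A$ enter at standard times, and no other standard number enters.
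\end{proof}

\subsection{Two Theories of Permutations}

Let $\tau=\{E,f\}$. We consider structures in which $E$ is an equivalence relation and $f$ permutes each $E$-class. A class is determined up to isomorphism by the number of its orbits of each size. For $j,l,k<\omega$ and infinite cardinals $\kappa\leq\lambda$, we define two kinds of classes. Neither has cycles of length $j$, which is no restriction when $j=0$.
\begin{itemize}
\item $Q_\lambda(j,\kappa)$ has $\lambda$ cycles of each finite length $m\neq j$, and $\kappa$ infinite orbits.
\item $P_\lambda(j,l,k)$ has, for $m\neq j$, exactly $\lambda$ cycles of length $m$ if $1\leq m\leq l$, and exactly $2^{2^{k-m}}$ cycles of length $m$ if $l<m\leq k$. It has no other orbits.
\end{itemize}

\begin{definition}
For $e=1,2$, the structure $\St^e_\lambda$ consists of $\lambda$ copies of $Q_\lambda(j,\lambda)$ for each $j<\omega$, together with the following classes for each pair $(n,k)$ satisfying $\varepsilon$.
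\begin{itemize}
\item If $e=1$: one copy of $P_\lambda(0,n,k)$.
\item If $e=2$: for each $j\leq k$ and each $i<2^k$, one copy of $P_\lambda(j,l,k)$, where $l=n$ if $j=n$, and $l=n+i$ otherwise.
\end{itemize}
We let $T_e$ be the $\eso$-completion of the first-order theory of $\St^e_{\aleph_0}$.
\end{definition}

This definition can be carried out inside any $\N\models\PA$. The variables $i,j,k,l,m,n$ then range over $\N$, and ``$\lambda$ many'' means ``indexed by all of $\N$''. A cycle of length $m$ is the successor function modulo $m$, and an infinite orbit is the successor function on the integers of $\N$. The codes of the points form an unbounded definable set, which we identify with $\N$ by its increasing enumeration. We call the resulting $\tau$-structure $\St^e[\N]$. Let $\PA_e$ be $\PA$ together with these definitions of $E$ and $f$. Clearly $\St^e[\mathbb N]\cong\St^e_{\aleph_0}$.

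In a structure of cardinality $\lambda$, we call a class \emph{deficient} if it is isomorphic to some $Q_\lambda(j,\kappa)$ with $\kappa<\lambda$. The structure $\St^e_\lambda$ has no deficient classes.

\begin{lemma}\label{lem:classes}
Let $\N$ be good and of cardinality $\lambda$. At most one critical $k$ satisfies $|I(c_k)|<\lambda$. If there is none, then $\St^e[\N]\cong\St^e_\lambda$. If there is one, let $\N\models\varepsilon(n,k)$ and $\kappa=|I(c_k)|$. Then $\St^e[\N]$ is isomorphic to the disjoint union of $\St^e_\lambda$ and the following deficient classes.
\begin{itemize}
\item If $e=1$: one copy of $Q_\lambda(0,\kappa)$.
\item If $e=2$: $|[0,2^k)|$ copies of $Q_\lambda(n,\kappa)$, $|[0,k)|$ copies of $Q_\lambda(0,\kappa)$, and $\aleph_0$ copies of $Q_\lambda(j,\kappa)$ for every other $j<\omega$.
\end{itemize}
\end{lemma}
\begin{proof}
If $k<k'$ are critical, then $k'\geq2k$, so $c_k\in I(c_{k'})$ and $|I(c_{k'})|=\lambda$. This proves the first claim.

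We now compute the true isomorphism type of each class. For $j\in\N$, let $j^\circ=j$ if $j$ is standard and $j^\circ=0$ otherwise. A cycle of nonstandard length splits into infinite orbits. So a class of the first kind with index $j$ is isomorphic to $Q_\lambda(j^\circ,\lambda)$, and each of these types occurs $\lambda$ times. Consider a class of the second kind with indices $(j,l,k)$. Those with $k$ standard are exactly the classes of the second kind in $\St^e_\lambda$. If $l$ is nonstandard, the class is isomorphic to $Q_\lambda(j^\circ,\lambda)$.

In the remaining case $l$ is standard and $k$ is not. Since $n\leq l$, the element $k$ is critical. We show that the class is isomorphic to $Q_\lambda(j^\circ,|I(c_k)|)$. Put $h_m=2^{2^{k-m}}$ for $m\leq k$, so that $h_m^{2^m}=c_k$. For standard $m$ this gives $|[0,h_m)|=|[0,c_k)|=\lambda$, so the numbers of finite cycles are correct. The points on infinite orbits correspond to the triples $(m,u,v)$ with $m\leq k$ nonstandard, $m\neq j$, $u<h_m$ and $v<m$. All three coordinates lie in $I(c_k)$, so there are at most $|I(c_k)|$ infinite orbits. Conversely, each $u\in I(c_k)$ is below $h_m$ for all standard $m$, and by overspill for some nonstandard $m\leq k$ with $m\neq j$. The resulting points $(m,u,0)$ lie on distinct infinite orbits for distinct $u$.

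It remains to count the classes with $l$ standard that belong to the exceptional $k$. For $e=1$ there is one. For $e=2$ they are those with $j=n$ and $i<2^k$ arbitrary, and those with $j\neq n$ and $i$ standard. Sorting them by $j^\circ$ gives the stated numbers.
\end{proof}

\begin{lemma}\label{lem:represent}
Let $\A\models T_e$ and $n_0\notin A$. Then $\A=\St^e[\N]$ for some good $\N\models\PA\cup\{\rho(n_0)\}$.
\end{lemma}
\begin{proof}
The theory $\PA_e\cup\{\rho(n_0)\}$ is c.e., and the standard model shows that it is consistent with $T_e^*$. By Lemma~\ref{lem:expand}, $\A=\St^e[\N]$ for some $\N\models\PA\cup\{\rho(n_0)\}$. We show that $\N$ is good.

Let $k$ be critical, let $\N\models\varepsilon(n,k)$, and put $m=n+1$. A class of $\St^e_{\aleph_0}$ with a finite non-zero number of $m$-cycles comes from a pair $(n',k')$ with $n'<m$, so there are only finitely many such classes. Hence, for some $b<\omega$, the structure $\St^e_{\aleph_0}$ satisfies the following sentence of $\eso$:
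\begin{quote}
there is a binary function $G$ such that, whenever the class of $y$ has more than $b$ cycles of length $m$, the map $G(y,\cdot)$ injects the universe into the union of these cycles.
\end{quote}
By Lemma~\ref{lem:complete}, this sentence holds in $\A$. For both values of $e$, the structure $\St^e[\N]$ has a class with indices $(0,n,k)$. Its number of $m$-cycles is $|[0,2^{2^{k-m}})|=|[0,c_k)|$, which is infinite. Thus $|[0,c_k)|=|\N|$.
\end{proof}

\subsection{The Categoricity Spectra}

We can now prove the main result.

\begin{theorem}\label{thm:fail}
The complete $\eso$-theories $T_1$ and $T_2$ are $\aleph_0$-categorical. Moreover, for uncountable $\lambda$:
\begin{enumerate}
\item $T_1$ is $\lambda$-categorical if $\lambda$ is a strong limit cardinal, and is not $\lambda$-categorical if $\lambda$ is a successor cardinal;
\item $T_2$ is $\lambda$-categorical if and only if $\lambda>2^{\aleph_0}$.
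\end{enumerate}
\end{theorem}
\begin{proof}
We first prove the categoricity claims. Let $\A\models T_e$ have cardinality $\lambda\geq\aleph_0$, and suppose that $\A\not\cong\St^e_\lambda$. By Lemmas~\ref{lem:represent} and~\ref{lem:classes}, $\A=\St^e[\N]$ for a good $\N$ with a critical $k$ such that $\kappa=|I(c_k)|<\lambda$. In particular $\lambda$ is uncountable. A number below $c_k$ is determined by its binary digits, and $2^k\in I(c_k)$. So
\begin{equation}\label{eq:bound}
\lambda=|[0,c_k)|\leq2^{|[0,2^k)|}\leq2^\kappa,
\end{equation}
and $\lambda$ is not a strong limit.

Suppose in addition that $e=2$, and let $\N\models\varepsilon(n,k)$. Since $n\notin A$, we can also write $\A=\St^2[\N']$ for a good $\N'\models\rho(n)$. We count the classes of $\A$ isomorphic to $Q_\lambda(n,\kappa)$ in two ways. By Lemma~\ref{lem:classes} for $\N$, their number is $|[0,2^k)|$. In $\N'$ the deficient classes come from a pair $(n',k')$ with $n'\neq n$. As $n\neq0$, the same lemma for $\N'$ shows that their number is $\aleph_0$. Now \eqref{eq:bound} gives $\lambda\leq2^{\aleph_0}$.

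This proves all the categoricity claims. Since $T_e$ has a countable model, it also shows that $\St^e[\mathbb N]\models T_e$.

We turn to the failures of categoricity. For $e=1$, let $\lambda=\kappa^+$ and let $\mu$ be least with $2^\mu>\kappa$. Let $\D$ be the disjoint union of $\St^1_\lambda$ and one copy of $Q_\lambda(0,\kappa)$. For $e=2$, let $\aleph_0<\lambda\leq2^{\aleph_0}$ and $\mu=\kappa=\aleph_0$. Let $\D$ be the disjoint union of $\St^2_\lambda$ and $\aleph_0$ copies of $Q_\lambda(j,\aleph_0)$ for each $j<\omega$. In both cases $2^{<\mu}\leq\kappa<\lambda\leq2^\mu$ and $\D\not\cong\St^e_\lambda$. It suffices to show that every sentence $\sigma\in T_e$ holds in both $\St^e_\lambda$ and $\D$.

Let $S$ consist of $\PA_e$, the matrix of $\sigma$, and induction for all formulas of the resulting signature. This theory is c.e. As $\St^e[\mathbb N]\models\sigma$, it holds in an expansion of $\mathbb N$. An elementary extension of this expansion of cardinality $\lambda$ has no critical elements, so $\St^e_\lambda\models\sigma$ by Lemma~\ref{lem:classes}.

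Next take $\N_0\models S$ from Lemma~\ref{lem:onecritical}, with critical element $k$, and apply Lemma~\ref{lem:twocard} to $c=c_k$. We obtain $\N\models S$ of cardinality $\lambda$ whose only critical element $k$ satisfies $|[0,c_k)|=\lambda$ and $|I(c_k)|=\kappa$. Thus $\N$ is good and $\St^e[\N]\models\sigma$. If $e=2$, then $[0,k)$ and $[0,2^k)$ are infinite subsets of $I(c_k)$, so both have cardinality $\aleph_0$. In either case Lemma~\ref{lem:classes} gives $\St^e[\N]\cong\D$, whichever number $n$ was supplied by Lemma~\ref{lem:onecritical}. Hence $\D\models\sigma$.
\end{proof}

\begin{remark}
By Lemmas~\ref{lem:classes} and~\ref{lem:represent}, $T_1$ has exactly two models of cardinality $\aleph_1$. Both first-order reducts are decidable. Indeed, Lemma~\ref{lem:classes} gives $\St^e[\N]\cong\St^e_{\aleph_0}$ for every countable $\N\models\PA$, so the complete theory $T_e^*$ is the set of $\tau$-consequences of $\PA_e$.

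By Theorem~\ref{thm:down}, each $T_e^*$ is also $\omega$-stable, is nfcp and has computable indiscernibles. So ``effectively nfcp'' cannot be weakened to ``nfcp'' in Theorem~\ref{thm:char}, and the hypothesis of Corollary~\ref{cor:morley} cannot be dropped. The theory $T_2$ shows that $\aleph_1$ cannot be replaced by an arbitrary successor cardinal in Theorem~\ref{thm:aleph1}. We leave open which other classes of cardinals occur as categoricity spectra of complete $\eso$-theories.
\end{remark}

\end{document}
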